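\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\sO}{\mathsf O}
\newcommand{\sE}{\mathsf E}

\begin{document}

\title{A direct enstrophy cascade for the two dimensional Navier--Stokes equations with a steady finite-mode force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes equations on the square torus, without friction, driven by a time-independent force with Fourier support in $1\le|k|\le\sqrt{13}$. For every small viscosity we find such a force, close to a fixed explicit one, and a steady solution with zero mean velocity whose ratio of palinstrophy to enstrophy exceeds a positive power of the Grashof number. The enstrophy flux is then asymptotically constant over a range of wavenumbers of unbounded length. This shows that the cascade condition of Foias, Jolly, Manley and Rosa can be satisfied, a possibility left open since the work of Constantin, Foias and Manley. The small scales are generated by the Reynolds stress of a weak wave on a Kolmogorov flow.
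\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $\nu>0$ and $\T=\R/2\pi\mathbb Z$. We study the equation
\begin{equation}\label{NS}
\p_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=g,\qquad u=(-\p_y\Psi,\p_x\Psi),\qquad \Delta\Psi=\omega,
\end{equation}
for $(x,y)\in\T^2$. The stream function is periodic, so $u$ has zero mean. The function $g$, the curl of the body force, does not depend on time and has Fourier support in $0<|k|\le\bar\kappa$.

The theory of Kraichnan, Leith and Batchelor \cite{Kr,Le,Ba} predicts that, for small $\nu$, enstrophy is carried at a constant rate from the forced wavenumbers to much larger ones, where it is dissipated. Our goal is to show that \eqref{NS} has stationary states with this property.

\subsection{Review of earlier results and the main problem}
Let $\lb\!\lb\cdot\rb\!\rb$ denote the average with respect to an invariant measure of \eqref{NS}, and let $\omega_{>\kappa}$ be the part of $\omega$ with $|k|>\kappa$. Define
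\[
\eta=\nu\lb\!\lb\|\nabla\omega\|_{L^2}^2\rb\!\rb,\qquad
\Pi(\kappa)=-\Big\lb\!\!\Big\lb\int_{\T^2}(u\cdot\nabla\omega)\,\omega_{>\kappa}\Big\rb\!\!\Big\rb,\qquad
\kappa_\sigma^2=\frac{\lb\!\lb\|\nabla\omega\|_{L^2}^2\rb\!\rb}{\lb\!\lb\|\omega\|_{L^2}^2\rb\!\rb}.
\]
Thus $\eta$ is the enstrophy dissipation rate, $\Pi$ is the enstrophy flux, and $\kappa_\sigma^2$ is the ratio of palinstrophy to enstrophy. For $\kappa\ge\bar\kappa$ the enstrophy balance gives $\Pi(\kappa)=\nu\lb\!\lb\|\nabla\omega_{>\kappa}\|_{L^2}^2\rb\!\rb$, and therefore
\begin{equation}\label{flux}
\big(1-\kappa^2/\kappa_\sigma^2\big)\,\eta\le\Pi(\kappa)\le\eta .
\end{equation}
This observation is due to Foias, Jolly, Manley and Rosa \cite{FJMR}. It shows that there is a direct cascade as soon as $\kappa_\sigma\gg\bar\kappa$. Further constraints on turbulent regimes in this framework are derived in \cite{DFJ}.

\subsubsection{Obstructions}
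If only the lowest shell is forced, the attractor is a point \cite{Ma}. Constantin, Foias and Manley \cite{CFM} showed that a force on any single shell has $\kappa_\sigma=\bar\kappa$, so it produces no cascade. They noted that a cascade is not excluded if the force injects energy on one shell and removes it on a lower one. Tran and Shepherd \cite{TS} and Tran and Bowman \cite{TB} extended the obstruction to all forces whose enstrophy and energy inputs have ratio at most $\bar\kappa^2$, and argued that the spectrum must then be steeper than $k^{-5}$. In \cite{TB} this hypothesis is described as plausible for time-independent forces. Upper bounds for $\eta$ are proved in \cite{AD}, and $\eta\to0$ as $\nu\to0$ in the presence of linear friction \cite{CR}.

\subsubsection{The existence problem}
Whether the possibility left open in \cite{CFM} actually occurs is not decided by these works; see \cite[footnote 1]{TS}. The question is the following.

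\smallskip
\emph{For a fixed $\bar\kappa$, can $\kappa_\sigma$ be arbitrarily large for a time-independent force?}
\smallskip

The flux laws proved in \cite{BCPW} for random forces are also conditional. Steady states at large Grashof number are studied in \cite{FHJ,HJ} by means of asymptotic expansions. We know of no earlier example in which $\kappa_\sigma$ is unbounded while $\bar\kappa$ stays fixed.

\subsection{Main equations}
We write $s=\sin y$, $c=\cos y$, $q=2-7s^2$ and $J(f,h)=f_xh_y-f_yh_x$. Our forces are combinations of
\begin{equation}\label{forces}
g_0=4s^2\cos2x+(7s^3-2s)\sin2x,\qquad g_1=\cos y,\qquad g_2=\cos3y,\qquad g_3=s\sin2x,
\end{equation}
so that $\bar\kappa=\sqrt{13}$. Steady states of \eqref{NS} solve $\mathcal F(\Psi):=J(\Psi,\Delta\Psi)-\nu\Delta^2\Psi=g$. The map $\mathcal F$ preserves the class $\mathcal S$ of real functions with
\[
\Psi(-x,-y)=\Psi(x,y),\qquad \Psi(x+\pi/2,\pi-y)=-\Psi(x,y).
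\]
These functions have zero mean and are $\pi$-periodic in $x$.

Let $\sO$ be the class of real series $f=\sum_{n\ge1\text{ odd}}f_n\sin ny$, and $\sE$ the class of real cosine series with even frequencies. On $\sO$, let $Q$ be the projection that removes $\sin y$ and $\sin3y$. We write $\overline f$ for the average of $f$ in $x$, and $f_{\neq}=f-\overline f$.

For $U,\psi_1\in\sO$ and $\psi_2\in\sE$, consider the element of $\mathcal S$ given by
\[
\Psi^a=\overline\Psi(y)+\ep\psi,\qquad \overline\Psi{}'=-U,\qquad \psi=\psi_2(y)\cos2x-\psi_1(y)\sin2x .
\]
With $\omega_i=\psi_i''-4\psi_i$, the Reynolds stress term of the wave is
\[
R:=\overline{\psi_x\Delta\psi}=\p_y\overline{\psi_x\psi_y}=\psi_2\omega_1-\psi_1\omega_2 .
\]
We relate $\ep$ and $\nu$ through a small length $\ell$,
\begin{equation}\label{scale}
\nu=8\ell^4\ep^2,
\end{equation}
and consider the \emph{wave--mean flow system} for $U,\psi_1,\psi_2$ and $\lambda\in\R$:
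\begin{equation}\label{WM}
\begin{gathered}
U\omega_1-U''\psi_1=-4s^2,\qquad U\omega_2-U''\psi_2=s(q+\lambda),\qquad \psi_2(0)=0,\\
Q(8\ell^4U''+R)=0 .
\end{gathered}
\end{equation}
It has the trivial solution $U=\psi_1=s$, $\psi_2=s^2$, $\lambda=0$, for which $R=3s^3-2s$. For any solution of \eqref{WM}, direct substitution gives
\begin{equation}\label{resid}
\mathcal F(\Psi^a)=2\ep(g_0-\lambda g_3)+\ep^2(8\ell^4U''+R)'+\ep\mathcal R,\qquad
\mathcal R:=\ep J(\psi,\Delta\psi)_{\neq}-\nu\Delta^2\psi .
\end{equation}
The second term is a combination of $g_1$ and $g_2$.

\subsection{Main results}
We answer the question affirmatively.

\begin{theorem}\label{main}
There are constants $\gamma,\nu_0>0$ and $C\ge1$ with the following property. For every $\nu\in(0,\nu_0)$ there is $a\in\R^3$ with $|a|\le\nu^\gamma$ such that \eqref{NS}, with
\[
g=g_0+a_1g_1+a_2g_2+a_3g_3,
\]
has a smooth steady solution satisfying the following bounds.

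(i) Separation of scales:
\[
\kappa_\sigma=\|\nabla\omega\|_{L^2}/\|\omega\|_{L^2}\ge\nu^{-\gamma}.
\]

(ii) Direct enstrophy cascade: for all $\kappa\ge\sqrt{13}$,
\[
(1-\nu^{2\gamma}\kappa^2)\,\eta\le\Pi(\kappa)\le\eta .
\]

(iii) Power law spectrum: for some $A_\nu>0$ and all $C\le\kappa\le\nu^{-\gamma}$,
\[
C^{-1}A_\nu\,\kappa^{-1}\le\sum_{\kappa\le|k|<2\kappa}|\widehat u(k)|^2\le CA_\nu\,\kappa^{-1}.
\]
\end{theorem}

We add some comments on the scope of the theorem.
\begin{enumerate}
\item The Dirac mass at a steady state is an invariant measure supported on the global attractor, so the theorem fits the setting of \cite{FJMR}. The Grashof number $\mathrm{Gr}$ is comparable to $\nu^{-2}$, and (i) gives $\kappa_\sigma\gtrsim\mathrm{Gr}^{\gamma/2}$. We have not tried to optimize $\gamma$.

\item In a steady state the ratio of enstrophy input to energy input equals $\kappa_\sigma^2$. The hypothesis of \cite{TS,TB} therefore fails here by an unbounded factor. So does their conclusion, since (iii) describes a $k^{-2}$ energy spectrum.

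\item The force converges to the fixed force $g_0$ as $\nu\to0$, but three of its coefficients are tuned to $\nu$.

\item We prove that a cascade exists, not the whole of Kraichnan's theory. The spectral slope is $-2$ rather than $-3$, we obtain no lower bound on $\eta$ that is uniform in $\nu$, and we make no claim about stability.
\end{enumerate}

\subsection{Main ideas of the proof}
This subsection is informal. For $\ell\ll1$ the mean flow in \eqref{WM} is determined mainly by the Reynolds stress. Linearize at the trivial solution, write $U=s+w$ and eliminate the wave. Up to terms of lower order, the result is
\[
\ell^4w''''+\sin y\,(\cos y\;w)'+w=\text{low modes}.
\]
The first order part transports $w$ towards high frequencies at $y=\pm\pi/2$, and towards low frequencies at $y=0,\pi$. As a consequence there is a solution with $|w_n|\approx1/n$ up to $n\approx1/\ell$. It describes a thin logarithmic jet at $y=\pm\pi/2$. With amplitude $\ell^{5/4}$, the jet has small enstrophy and large palinstrophy, and the nonlinear terms in \eqref{WM} can still be treated perturbatively.

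We then let $\nu\ll\ell$ and correct $\Psi^a$ to an exact steady state. The difficulty is that $U$ has zero mean and so must vanish. Its zeros $y=0,\pi$ are critical layers for every steady perturbation. The parameter $\lambda$ is used to make the wave vanish there, and estimates for the Airy operator $U\p_x-\nu\Delta$ then compare the viscous problem with the Rayleigh equation. This comparison controls only a weak norm. The enstrophy identity supplies the strong norm, and degree theory gives the solution.

Several ingredients have precedents. Reducing a problem near Kolmogorov flow to a Fourier recurrence goes back to Meshalkin and Sinai \cite{MS}. The balance between viscosity and the stress of a weak wave is familiar from vortex--wave interaction theory \cite{HS}. The use of different Sobolev indices at a source and a sink is an elementary form of Melrose's radial point estimates \cite{Me}; see \cite{DZ} for their application to forced waves. Inverting the Airy operator in order to compare the Orr--Sommerfeld and Rayleigh equations is the approach of Beekie, Chen and Jia \cite{BCJ}. The multiplier argument in Lemma \ref{airy} is a simple case of one in \cite[Section 3]{BCJ}; see also \cite{LWZ}. All the estimates we need are proved below.

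\subsection{Notation and conventions}
We write $\|\cdot\|$ and $\lb\cdot,\cdot\rb$ for the norm and inner product of $L^2$. Constants in $\lesssim$ and $\approx$ are independent of $\ell$ and $\nu$. The notation $A\lesssim_\ell B$ means $A\le C\ell^{-C}B$ with an absolute constant $C$. We fix
\[
\delta=\tfrac1{40},\qquad \rho=\tfrac12-\delta,\qquad r=\tfrac12+\delta,
\qquad\text{and set}\qquad \|f\|_{X^t}=\|f\|_{H^t(\T)}+\|cf\|_{H^{t+1}(\T)} .
\]
For $t>1/2$, Hardy's inequality states that
\begin{equation}\label{hardy}
\sum_{n\ge N}n^{2t-2}\Big(\sum_{j\ge n}|x_j|\Big)^2\le C_t\sum_{j\ge N}j^{2t}|x_j|^2,
\end{equation}
uniformly in $N\ge1$. If $f\in L^1(\T)$, then $\widehat f(j)=2i\sum_{n>j,\ n-j\text{ odd}}\widehat{sf}(n)$, and there is a similar formula with $n<j$. Hence
\begin{equation}\label{div}
\|f\|_{H^{t-1}}\lesssim\|sf\|_{H^t},\qquad \|f\|_{X^{t-1}}\lesssim\|sf\|_{X^t},\qquad t>1/2 .
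\end{equation}
In particular, a function that vanishes at $0$ and $\pi$ can be divided by $s$ at the cost of one derivative.

\subsection{Organization of the paper}
Section \ref{s2} contains the bounds on the Airy operator. Section \ref{s3} states the main bounds for the system \eqref{WM}. In Section \ref{s4} we deduce Theorem \ref{main}. The results of Section \ref{s3} are proved in Sections \ref{s5} and \ref{s6}.

\section{Bounds on the Airy operator}\label{s2}

\begin{lemma}\label{airy}
Let $0<\nu<1$ and $U=sW(y)$ with $\|W-1\|_{C^1}\le1/2$. If $\vartheta\in H^1(\T^2)$ and $\overline\vartheta=0$, then the solution of $-U\chi_x-\nu\Delta\chi=\vartheta$, $\overline\chi=0$, satisfies
\begin{equation}\label{airyb}
\|U\chi_x\|+\nu^{1/6}\big(\|\chi_x\|+\|U\chi_y\|\big)+\nu^{5/6}\|\Delta\chi\|\lesssim\|\vartheta\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an $x$-frequency $j\ne0$ and set $h=(\nu/|j|)^{1/3}$. The Fourier coefficient $z=\chi_j$ solves
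\begin{equation}\label{airyj}
\mp iUz+h^3(j^2z-z'')=f,\qquad f=\vartheta_j/|j| .
\end{equation}
Take the real part of the product with $z$ and the imaginary part of the product with $Uz$. This gives
\[
h^3\big(\|z'\|^2+j^2\|z\|^2\big)\le\|f\|\|z\|,\qquad \|Uz\|^2\lesssim\|f\|^2+h^3\|z'\|\|z\| .
\]
Integration by parts in $\int(sc)'|z|^2$ gives $\|z\|^2\le2\|sz\|^2+2\|sz\|\|z'\|$, so that $h\|z\|\lesssim\|Uz\|+h^2\|z'\|$. By Young's inequality, these three bounds imply
\begin{equation}\label{airy0}
h\|z\|+h^2\big(\|z'\|+|j|\|z\|\big)+\|Uz\|\lesssim\|f\| .
\end{equation}
In particular \eqref{airyj} is uniquely solvable, and $|j|\|Uz\|\lesssim\|\vartheta_j\|$.

Since $\|(|U|+h)^{-1}\|\lesssim h^{-1/2}$, we also get $\|z\|_{L^1}\lesssim h^{-1/2}\|f\|$. The adjoint equation has the same form, so by duality $\|z\|\lesssim h^{-1/2}\|f\|_{L^\infty}$. Put $n_j=\|\vartheta_j'\|+|j|\|\vartheta_j\|$. Then $\|\vartheta_j\|_{L^\infty}\lesssim|j|^{-1/2}n_j$, and hence $|j|\|z\|\lesssim\nu^{-1/6}n_j$.

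Next, $z'$ solves \eqref{airyj} with right hand side $f'\pm iU'z$. By \eqref{airy0},
\[
\|Uz'\|+h^2\|z''\|\lesssim|j|^{-1}\nu^{-1/6}n_j .
\]
Since $\nu=|j|h^3$ and $h\le\nu^{1/3}$, this gives $\nu\|z''\|\lesssim\nu^{1/6}n_j$. Finally \eqref{airy0} gives $\nu j^2\|z\|\lesssim\nu^{1/3}n_j$. We sum the squares over $j$.
\end{proof}

\section{Main bounds on the wave--mean flow system}\label{s3}

\begin{proposition}\label{P1}
For all sufficiently small $\ell>0$, the system \eqref{WM} has a solution with $U=sW$ and the following properties, where $V=U''/U$.

(i) We have $\|W-1\|_{H^{r+1}}+|\lambda|\lesssim\ell^{1/5}$ and
\[
\|W\|_{H^{11}}+\|\psi_i\|_{H^{11}}+\|\psi_i/U\|_{H^{11}}+\|V\|_{H^9}\lesssim_\ell1,\qquad i=1,2 .
\]

(ii) We have $\|U''\|\gtrsim\ell^{-1/5}$, and $\sum_{\kappa\le n<2\kappa}U_n^2\approx\ell^{5/2}\kappa^{-1}$ for $C\le\kappa\le\ell^{-1/2}$.
\end{proposition}

We next describe the linearization at this solution. We have $V+1=(W''+2cW'/s)/W$. By (i) and \eqref{div}, the numerator is $O(\ell^{1/5})$ in $H^{r-1}\subset H^{-1}$. Since $H^1(\T)$ is an algebra,
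\begin{equation}\label{Vsmall}
\|(V+1)f\|_{H^{-1}(\T)}\lesssim\ell^{1/5}\|f\|_{H^1(\T)} .
\end{equation}
It follows that $\Delta-V:H^1\to H^{-1}$ has a uniformly bounded inverse on functions with $x$-frequencies $|j|\ge2$. The same is true of $\mathcal H:=\p_y^2-4-V$ on $\T$, and
\begin{equation}\label{control}
\big(\mathcal H^{-1}W^{-1}\big)(0)=-\tfrac13+O(\ell^{1/5}) .
\end{equation}
Thus for $v\in\sO\cap H^1$ there are unique $\dot\psi_1\in\sO$, $\dot\psi_2\in\sE$ and $\Lambda[v]\in\R$ such that
\begin{equation}\label{linwave}
\mathcal H\dot\psi_1=\frac{v''\psi_1-v\omega_1}{U},\qquad
\mathcal H\dot\psi_2=\frac{v''\psi_2-v\omega_2}{U}+\frac{\Lambda[v]}{W},\qquad \dot\psi_2(0)=0 .
\end{equation}
This is the linearization of the first line of \eqref{WM} in the direction $v$. By (i), \eqref{div} and elliptic regularity,
\begin{equation}\label{linwaveb}
\|\dot\psi_1\|_{H^t}+\|\dot\psi_2\|_{H^t}+|\Lambda[v]|\lesssim_\ell\|v\|_{H^t},\qquad t\in\{1,3,5\}.
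\end{equation}
Set $\dot\psi[v]=\dot\psi_2\cos2x-\dot\psi_1\sin2x$ and
\[
\dot R[v]=\p_y\overline{\psi_x\dot\psi[v]_y+\dot\psi[v]_x\psi_y},\qquad \mathcal Lv=8\ell^4v''+\dot R[v].
\]

\begin{proposition}\label{P2}
There is an odd integer $N\ge7$, independent of $\ell$, such that for all $v\in\sO\cap H^5$,
\[
\|v\|_{H^1}\lesssim_\ell\|Q\mathcal Lv\|_{H^{-1}}+|v_1|+|v_{N-2}| .
\]
\end{proposition}

\section{Proof of the main theorem}\label{s4}

Let $\Psi^a$ be built from the solution in Proposition \ref{P1}. We assume \eqref{scale} with $\ep<1$ and $\ell$ small, so that $\nu^{1/2}\le\ep\lesssim_\ell\nu^{1/2}$. We look for a correction $\Upsilon\in\mathcal S\cap H^3$, written as
\[
\Upsilon=\overline\Upsilon+\ep\varphi,\qquad \overline\varphi=0,\qquad v=-\overline\Upsilon{}'\in\sO,
\]
and for $m=(m_0,m_1,m_2)\in\R^3$. For $\sigma\in[0,1]$ consider the equation
\begin{equation}\label{hom}
\begin{split}
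J(\Psi^a,\Delta\Upsilon)+J(\Upsilon,\Delta\Psi^a)&-\nu\Delta^2\Upsilon+\sigma\big[J(\Upsilon,\Delta\Upsilon)+\ep\mathcal R\big]\\
&=\ep m_0\p_x(s\cos2x)+\ep^2(m_1g_1+m_2g_2),
\end{split}
\end{equation}
with the three constraints
\begin{equation}\label{cons}
\Gamma(\varphi):=\int_\T\varphi(x,0)\cos2x\,dx=0,\qquad v_1=v_{N-2}=0 .
\end{equation}
Solutions belong to $H^6$ by elliptic regularity. We use the weak and strong norms
\[
\mathcal W=\|v\|_{H^1}+\|\varphi\|_{H^1}+|m|,\qquad E=\mathcal W+\|v\|_{H^2}+\ep\|\varphi\|_{H^3}.
\]

\subsection{The a priori estimate}

\begin{proposition}\label{P3}
Every solution of \eqref{hom}--\eqref{cons} satisfies
\[
E\lesssim_\ell\mathfrak e:=\nu^{1/12}E+\nu^{-7/24}E^2+\nu^{1/3}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1: the enstrophy identity.}
Multiply \eqref{hom} by $\Delta\Upsilon$ and integrate. The terms $J(\Psi^a,\Delta\Upsilon)$ and $J(\Upsilon,\Delta\Upsilon)$ drop out. Let $\Omega=\Delta\Psi^a=-U'+\ep\Delta\psi$. From the identity
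\[
J(\Upsilon,\Delta\Upsilon)=\p_x\p_y(\Upsilon_x^2-\Upsilon_y^2)+(\p_y^2-\p_x^2)(\Upsilon_x\Upsilon_y)
\]
we obtain
\[
\lb J(\Upsilon,\Omega),\Delta\Upsilon\rb=-\int_{\T^2}\Omega_{xy}(\Upsilon_x^2-\Upsilon_y^2)+(\Omega_{yy}-\Omega_{xx})\Upsilon_x\Upsilon_y .
\]
Insert $\Upsilon_x=\ep\varphi_x$ and $\Upsilon_y=-v+\ep\varphi_y$. There is no term of order $\ep^0$, and the terms of order $\ep$ have zero average in $x$. The integral is therefore $\lesssim_\ell\ep^2\mathcal W^2$.

The right hand side of \eqref{hom} contributes $O(\ep^2\mathcal W^2)$. Since $\overline{\mathcal R}=0$ and $\|\mathcal R\|_{H^1}\lesssim_\ell\ep$, the residual contributes $\lesssim_\ell\ep^3\mathcal W$. Hence $\nu\|\nabla\Delta\Upsilon\|^2\lesssim_\ell\ep^2(\mathcal W^2+\ep\mathcal W)$, and
\begin{equation}\label{strong}
E\lesssim_\ell\mathcal W+\nu^{1/2}.
\end{equation}

{\bf Step 2: comparison with the Rayleigh equation.}
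Put
\[
\zeta=(\Delta-V)\varphi,\qquad \zeta^\flat=\frac{v''\psi-v\Delta\psi+m_0s\cos2x}{U}.
\]
Then $\|\zeta^\flat\|\lesssim_\ell E$. The part of \eqref{hom} with zero $x$-average, divided by $\ep$, reads
\[
U\zeta_x-\nu\Delta\zeta=U\zeta^\flat_x+F,
\]
where
\[
F=\nu\Delta(V\varphi)-\ep\big[J(\psi,\Delta\varphi)+J(\varphi,\Delta\psi)+\sigma J(\varphi,\Delta\varphi)\big]_{\neq}-\sigma\p_x(v\Delta\varphi-v''\varphi)-\sigma\mathcal R .
\]
Let $\|\vartheta\|_{H^1}=1$, $\overline\vartheta=0$, and let $\chi$ be as in Lemma \ref{airy}. Pairing the equation with $\chi$ gives
\begin{equation}\label{dual}
\lb\zeta-\zeta^\flat,\vartheta\rb=\nu\lb\zeta^\flat,\Delta\chi\rb+\lb F,\chi\rb .
\end{equation}
By interpolation and the Sobolev inequality in one variable,
\begin{equation}\label{interp}
\|\varphi\|_{H^2}\lesssim\nu^{-1/4}E,\qquad \|\nabla\varphi\|_{L^\infty_yL^2_x}\lesssim\nu^{-1/8}E,\qquad \|\varphi\|_{L^\infty_yL^2_x}+\|v/U\|_{L^\infty}\lesssim E .
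\end{equation}
We also have $\|\chi\|_{L^2_yL^\infty_x}\lesssim\|\chi_x\|$ and $|\psi_x|\lesssim_\ell|U|$. Together with \eqref{airyb}, these facts give
\begin{align*}
\nu|\lb\zeta^\flat+V\varphi,\Delta\chi\rb|&\lesssim_\ell\nu^{1/6}E,\\
\ep|\lb J(\psi,\Delta\varphi),\chi\rb|&\lesssim_\ell\ep\|\Delta\varphi\|\big(\|U\chi_y\|+\|\chi_x\|\big)\lesssim_\ell\nu^{1/12}E,\\
\ep|\lb J(\varphi,\Delta\psi),\chi\rb|+|\lb\mathcal R,\chi\rb|&\lesssim_\ell\nu^{1/3}(E+1),\\
\ep|\lb J(\varphi,\Delta\varphi),\chi\rb|&\lesssim\|\nabla\varphi\|_{L^\infty_yL^2_x}\,\ep\|\varphi\|_{H^3}\,\|\chi\|_{L^2_yL^\infty_x}\lesssim\nu^{-7/24}E^2,\\
|\lb v\Delta\varphi,\chi_x\rb|&\le\|v/U\|_{L^\infty}\|\Delta\varphi\|\|U\chi_x\|\lesssim\nu^{-1/4}E^2,\\
|\lb v''\varphi,\chi_x\rb|&\lesssim\|v''\|\|\varphi\|_{L^\infty_yL^2_x}\|\chi_x\|\lesssim\nu^{-1/6}E^2 .
\end{align*}
Thus \eqref{dual} yields $\|\zeta-\zeta^\flat\|_{H^{-1}}\lesssim_\ell\mathfrak e$. By \eqref{linwave},
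\[
(\Delta-V)^{-1}\zeta^\flat=\dot\psi[v]+(m_0-\Lambda[v])\,(\mathcal H^{-1}W^{-1})\cos2x,
\]
and this function differs from $\varphi$ by $\lesssim_\ell\mathfrak e$ in $H^1$. The functional $\Gamma$ is bounded on $H^1$ and vanishes on $\varphi$ and on $\dot\psi[v]$. Using \eqref{control} we conclude that
\begin{equation}\label{wave}
|m_0-\Lambda[v]|+\|\varphi-\dot\psi[v]\|_{H^1}\lesssim_\ell\mathfrak e .
\end{equation}

{\bf Step 3: the mean flow.}
Average \eqref{hom} in $x$, divide by $\ep^2$ and integrate once in $y$. We get
\begin{equation}\label{mean}
8\ell^4v''+\p_y\overline{\psi_x\varphi_y+\varphi_x\psi_y+\sigma\varphi_x\varphi_y}=m_1\sin y+\tfrac13m_2\sin3y .
\end{equation}
By \eqref{interp}, $\|\overline{\varphi_x\varphi_y}\|\lesssim\nu^{-1/8}E^2$. So \eqref{wave} and \eqref{mean} give $\|Q\mathcal Lv\|_{H^{-1}}\lesssim_\ell\mathfrak e$. Proposition \ref{P2} and \eqref{cons} imply $\|v\|_{H^1}\lesssim_\ell\mathfrak e$. Then \eqref{linwaveb} and \eqref{wave} bound $\|\varphi\|_{H^1}+|m_0|$ in the same way, and \eqref{mean} bounds $m_1$ and $m_2$. Hence $\mathcal W\lesssim_\ell\mathfrak e$, and we conclude by \eqref{strong}.
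\end{proof}

\subsection{The degree argument}
Set $\nu=\ell^L$, where $L\ge8$ is a large absolute constant. If $E=\nu^{5/16}$, then $\mathfrak e\le3\nu^{1/48}E$. By Proposition \ref{P3}, for $L$ large and $\ell$ small there is no solution of \eqref{hom}--\eqref{cons} with $E=\nu^{5/16}$, for any $\sigma\in[0,1]$.

Apply $-(\nu\Delta^2)^{-1}$ to \eqref{hom} and adjoin the three equations \eqref{cons}. The problem becomes $(I-K_\sigma)(\Upsilon,m)=0$ on $(\mathcal S\cap H^3)\times\R^3$. Here $K_\sigma$ is a compact homotopy, because $J(\Upsilon,\Delta\Upsilon)\in L^2$ and $\Delta^{-2}$ maps $L^2$ to $H^4$.

The map $I-K_0$ is linear and has no zero on the sphere $E=\nu^{5/16}$. It is therefore injective, and its Leray--Schauder degree on the ball is $\pm1$. By homotopy invariance there is a solution for $\sigma=1$ with $E<\nu^{5/16}$.

\subsection{Conclusion}
Let $\Psi=\Psi^a+\Upsilon$. By \eqref{resid} and \eqref{hom},
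\[
\mathcal F(\Psi)=2\ep(g_0+a_1g_1+a_2g_2+a_3g_3),\qquad a_3=-\lambda-m_0,\qquad |a_1|+|a_2|\lesssim_\ell\ep .
\]
In particular $\Psi$ is smooth. For $L$ large we have $|a|\lesssim\ell^{1/5}$, and the velocity satisfies
\[
\|u-(U,0)\|_{H^2}\le\ell^2 .
\]
Proposition \ref{P1} now gives $\|\omega\|\lesssim1$ and $\|\nabla\omega\|\gtrsim\ell^{-1/5}$. It also gives
\[
\sum_{\kappa\le|k|<2\kappa}|\widehat u(k)|^2\approx\ell^{5/2}\kappa^{-1}\qquad\text{for }C\le\kappa\le\ell^{-1/2}.
\]

Finally, $(2\ep)^{-1/2}\Psi$ is a steady solution of \eqref{NS} with force $g_0+\sum a_ig_i$ and viscosity
\[
\widetilde\nu=(2\ep)^{-1/2}\nu=2^{1/4}\ell^{1+3L/4}.
\]
This viscosity takes all small positive values, and the rescaling does not change $\kappa_\sigma$. With $\gamma=1/(6L)$ we have $\widetilde\nu^{\gamma}\ge\ell^{1/6}$. This proves the bound on $a$ and parts (i) and (iii) of Theorem \ref{main}. Part (ii) follows from (i) and \eqref{flux}. \qed

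\section{Proof of the main bounds (I): the linear problem}\label{s5}

Let $G=(\p_y^2-3)^{-1}$. For $w\in\sO$ put $\theta=w/s\in\sE$ and define
\begin{equation}\label{ops}
Pw=sc\,\theta'+q\theta=(cw)'-5sw+\theta,\qquad \mathcal Kw=sGPw-qGw,\qquad \mathcal A=G^{-1}(\ell^4\p_y^2+\mathcal K).
\end{equation}
We will see in Section \ref{s6} that, modulo low modes, $8\mathcal K$ is the derivative of $R$ at the trivial solution.

\begin{proposition}\label{P4}
There is an odd integer $N\ge7$ such that the following holds for all small $\ell$. For $t\ge\rho$, $f\in\sO\cap X^t$ and $\alpha,\alpha'\in\R$, the problem
\begin{equation}\label{lin}
Q\mathcal Aw=Qf,\qquad w_{N-2}=\alpha,\qquad w_1=\alpha'
\end{equation}
has a unique solution in $\sO\cap H^1$, and
\begin{equation}\label{linb}
\|w\|_{X^t}+\ell^2\|w\|_{X^{t+2}}\lesssim_t\|f\|_{X^t}+\ell^{\rho-t}\big(\|f\|_{X^\rho}+|\alpha|+|\alpha'|\big).
\end{equation}
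The solution $w^\sharp$ with $f=0$, $\alpha=1$, $\alpha'=0$ satisfies
\begin{equation}\label{jet}
|w_n^\sharp|\approx1/n\qquad\text{for odd $n$ with }C\le n\le\ell^{-1+\delta}.
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3 the function $w$ is smooth, $n$ is odd, $j$ is even, and all constants are independent of $N$.

{\bf Step 1: the recurrence.}
We have $\theta=\theta_0+2\sum_{j\ge2}\theta_j\cos jy$ with $\theta_j=\sum_{n>j}w_n$. Define
\[
p_j=w_{j-1}+w_{j+1},\qquad \tau_n=\theta_{n-1}+\theta_{n+1}=\sum_{j>n}p_j,\qquad \mu_n=\ell^4n^2(n^2+3).
\]
Then $2cw=\sum p_j\sin jy$ and $2\theta_{n\pm1}=\tau_n\mp w_n$. The Leibniz rule gives
\[
G^{-1}\mathcal Kw=sPw-qw+2cG(Pw)'-sGPw+28sc\,Gw'+14\cos2y\,Gw .
\]
Insert the second formula for $Pw$ in \eqref{ops} and use $G\p_y^2=1+3G$. This yields
\begin{align*}
G^{-1}\mathcal Kw={}&s(cw)'+w+2cG\theta'-sG\theta\\
&+6cG(cw)-10cG(sw)'-sG\big((cw)'-5sw\big)+28sc\,Gw'+14\cos2y\,Gw .
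\end{align*}
The operators in the second line have order at most $-1$ and shift frequencies by at most $2$. The coefficient of $\sin ny$ in $2cG\theta'-sG\theta$ is $2\tau_n/n+O(n^{-2})(|\theta_{n-1}|+|\theta_{n+1}|)$. Therefore, for $n\ge5$,
\begin{align}
(\mathcal Aw)_n&=(1+\mu_n)w_n+\tfrac14\big[(n-1)p_{n-1}-(n+1)p_{n+1}\big]+\tfrac2n\tau_n+e_n\label{rec1}\\
&=(\tfrac12+\mu_n)w_n+\tfrac{n-1}4w_{n-2}-\tfrac{n+1}4w_{n+2}+\tfrac2n\tau_n+e_n,\label{rec2}
\end{align}
where
\begin{equation}\label{err}
|e_n|\lesssim n^{-1}\big(|w_{n-2}|+|w_n|+|w_{n+2}|\big)+n^{-2}|\tau_n| .
\end{equation}

Moreover $(\mathcal Kw)_n$ involves only the $w_i$ with $i\ge n-2$. By \eqref{ops}, the coefficient of $w_{n-2}$ in it is
\begin{equation}\label{pivot}
\frac14\Big[\frac{7}{(n-2)^2+3}-\frac{n+4}{(n-1)^2+3}\Big].
\end{equation}
This number is not zero, since $7((n-1)^2+3)$ is odd and $(n+4)((n-2)^2+3)$ is even.

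{\bf Step 2: two weighted inequalities.}
Let $N$ be large, and let $\ell$ be so small that $\mu_N\le1$. Suppose that $(\mathcal Aw)_n=f_n$ for $n\ge N$ and that $w_{N-2}=\alpha$. Write
\[
|w|_t^2=\sum_{n\ge N}n^{2t}w_n^2,\qquad |p|_t^2=\sum_{j\ge N-1}j^{2t}p_j^2,\qquad B_t=\sum_{n\ge N}n^{2t}(1+\mu_n)w_n^2,
\]
and define $|f|_t$ and $|\tau|_t$ like $|w|_t$. Let $f^+_j=f_{j-1}+f_{j+1}$, with $f_{N-2}$ replaced by $0$, and define $|f^+|_t$ like $|p|_t$. For $t\ge\rho$, \eqref{hardy} gives
\begin{equation}\label{tau}
N|\tau|_{t-1}\le|\tau|_t\lesssim|p|_{t+1}.
\end{equation}

First multiply \eqref{rec2} by $n^{2t}w_n$ and sum over $n\ge N$. The two off-diagonal terms give
\[
\tfrac{N-1}4N^{2t}\alpha w_N+\sum_{n\ge N}\tfrac{n+1}4\big[(n+2)^{2t}-n^{2t}\big]w_nw_{n+2}.
\]
The sum is at least $-(t+C/N)|w|_t^2$. Since $w_N=p_{N-1}-\alpha$, the boundary term is $O(N^{2t+1}\alpha^2+N^{-1}|p|_{t+1}^2)$. We estimate the remaining terms by \eqref{err} and \eqref{tau}, and obtain
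\begin{equation}\label{sink}
\sum_{n\ge N}n^{2t}\mu_nw_n^2+\Big(\frac12-t-\frac CN\Big)|w|_t^2\le|f|_t|w|_t+\frac CN|p|_{t+1}^2+CN^{2t+1}\alpha^2 .
\end{equation}

Next multiply \eqref{rec1} by
\[
\xi_n=(n-1)^{2t+2}p_{n-1}+(n+1)^{2t+2}p_{n+1}
\]
and sum over $n\ge N$. We treat the terms in turn, writing $b_i=i^{2t+1}$.
\begin{itemize}
\item The term $(1+\mu_n)w_n$ gives
\[
\sum_{j\ge N-1}j^{2t+2}p_j\big[(1+\mu_{j-1})p_j+(\mu_{j+1}-\mu_{j-1})w_{j+1}\big]-(N-1)^{2t+2}(1+\mu_{N-2})\alpha p_{N-1}.
\]
Since $\mu_{j+1}-\mu_{j-1}\lesssim\mu_{j-1}/j$, this is at least
\[
|p|_{t+1}^2+\tfrac12\sum_{j\ge N-1}j^{2t+2}\mu_{j-1}p_j^2-CB_t-\tfrac14(N-1)^{2t+3}p_{N-1}^2-CN^{2t+1}\alpha^2 .
\]

\item The bracket telescopes and gives
\[
\tfrac14(N-1)^{2t+3}p_{N-1}^2+\tfrac14\sum_{n\ge N}(b_{n+1}-b_{n-1})(n^2-1)p_{n-1}p_{n+1}.
\]
The first term cancels the negative boundary term above. The second is at least $-(t+\frac12+C/N)|p|_{t+1}^2$.

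\item Since $p_{n-1}+p_{n+1}=\tau_{n-2}-\tau_{n+2}$, the term $2\tau_n/n$ gives
\[
2b_N\tau_{N-2}\tau_N+2\sum_{n\ge N}(b_{n+2}-b_n)\tau_n\tau_{n+2}+O\big(|\tau|_{t-1}|p|_{t+1}\big).
\]
Now $\tau_n\tau_{n+2}\ge-\frac14(\tau_n-\tau_{n+2})^2=-\frac14p_{n+1}^2$. By \eqref{tau}, the whole expression is at least $-CN^{-1}|p|_{t+1}^2$.

\item The term $e_n$ gives $O\big((|w|_t+N^t|\alpha|+N^{-1}|p|_{t+1})\,|p|_{t+1}\big)$, and $|\sum f_n\xi_n|\le|f^+|_{t+1}|p|_{t+1}$.
\end{itemize}
Altogether,
\begin{equation}\label{source}
\begin{split}
\frac12\sum_{j\ge N-1}j^{2t+2}\mu_{j-1}p_j^2&+\Big(\frac12-t-\frac CN\Big)|p|_{t+1}^2\\
&\lesssim\big(|f^+|_{t+1}+B_t^{1/2}+N^t|\alpha|\big)|p|_{t+1}+B_t+N^{2t+1}\alpha^2 .
\end{split}
\end{equation}

For $t=\rho$ we have $\frac12-t=\delta>0$. If $N$ is large, \eqref{sink} and \eqref{source} give
\[
B_\rho\lesssim|f|_\rho^2+N^{-1}|p|_{\rho+1}^2+N^{2\rho+1}\alpha^2,\qquad
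|p|_{\rho+1}^2\lesssim|f^+|_{\rho+1}^2+B_\rho+N^{2\rho+1}\alpha^2 .
\]
Increasing $N$, we conclude that
\begin{equation}\label{base}
|w|_\rho+|p|_{\rho+1}\lesssim|f|_\rho+|f^+|_{\rho+1}+N^{\rho+1/2}|\alpha| .
\end{equation}

{\bf Step 3: the homogeneous equation.}
Let $f=0$ and $\alpha=1$. Set $\varsigma_n=(-1)^{(n-N)/2}$ and $\Phi_n=\frac{n+1}4\varsigma_n(w_n-w_{n+2})$. Equation \eqref{rec2} says exactly that
\[
\Phi_n-\Phi_{n-2}=-\varsigma_n\big(\mu_nw_n+\tfrac2n\tau_n+e_n\big),\qquad n\ge N .
\]
By \eqref{base}, $|p_{N-1}|\lesssim N^{-1/2}$, so that
\[
|\Phi_{N-2}|=\tfrac{N-1}4|2-p_{N-1}|=\tfrac N2+O(N^{1/2}).
\]
By Cauchy--Schwarz, \eqref{err}, \eqref{tau} and \eqref{base},
\[
\sum_{n\ge N}\big(n^{-1}|\tau_n|+|e_n|\big)\lesssim1,\qquad
\sum_{N\le n\le\ell^{-1+\delta}}\mu_n|w_n|\lesssim N\ell^{4-(4+\delta)(1-\delta)}\le N\ell^{3\delta}.
\]
We now fix $N$ large and then take $\ell$ small. Then $N/4\le|\Phi_n|\le N$ for $N\le n\le\ell^{-1+\delta}$, that is, $|w_n-w_{n+2}|\approx N/n$. On the other hand, $|w_n+w_{n+2}|\lesssim Nn^{-3/2+\delta}$ by \eqref{base}. This proves \eqref{jet}.

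{\bf Step 4: low modes, higher regularity and existence.}
From now on constants may depend on $N$. By \eqref{pivot}, the equations with $n=N-2,N-4,\dots,5$ determine $w_{N-4},\dots,w_3$ one after another, with bounds uniform in $\ell$. Together with \eqref{base}, this gives
\[
\|w\|_{X^\rho}\lesssim\|f\|_{X^\rho}+|\alpha|+|\alpha'|
\]
for smooth solutions of \eqref{lin}.

For general $t\ge\rho$, \eqref{sink} and \eqref{source} give $\ell^2\|w\|_{X^{t+2}}\lesssim_t\|w\|_{X^t}+\|f\|_{X^t}$. Splitting the frequencies at $K/\ell$, we also have
\[
\|w\|_{X^t}\lesssim_t K^{-2}\ell^2\|w\|_{X^{t+2}}+(K/\ell)^{t-\rho}\|w\|_{X^\rho}.
\]
For $K$ large these bounds imply \eqref{linb}.

By \eqref{div}, $\mathcal A-\ell^4\p_y^4$ maps $H^t$ to $H^{t-2}$ for $t\ge1$. Hence $H^1$ solutions of \eqref{lin} are smooth when $f$ is smooth. The map $w\mapsto(Q\mathcal Aw,w_{N-2},w_1)$ is a compact perturbation of the isomorphism $w\mapsto(\ell^4Qw'''',w_3,w_1)$ from $\sO\cap H^5$ to $Q(\sO\cap H^1)\times\R^2$. It is injective by \eqref{linb}, and so it is bijective. General $f\in X^t$ are treated by density.
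\end{proof}

\section{Proof of the main bounds (II): the nonlinear problem}\label{s6}

For $d\in\{0,10\}$ and integers $i\ge-1$, define
\[
\|f\|_{Y^i}=\|f\|_{X^{r+i}}+\ell^d\|f\|_{X^{r+i+d}} .
\]
We have $\|f\|_{X^t}\approx\|f\|_{H^t}+\|cf'\|_{H^t}$ and $r>1/2$. The tame product estimate in Sobolev spaces therefore shows that $Y^0$ is an algebra, uniformly in $\ell$. Multiplication by a trigonometric polynomial is bounded on each $Y^i$, differentiation costs one index, and $G$ gains two. Division by $s$ costs one index in the sense of \eqref{div}. By \eqref{linb} with $t=r$ and $t=r+d$, the solution of \eqref{lin} satisfies
\begin{equation}\label{linY}
\sum_{i=0}^2\ell^i\|w\|_{Y^i}\lesssim\ell^{-2\delta}\big(\|f\|_{Y^0}+|\alpha|+|\alpha'|\big).
\end{equation}

\subsection{Reformulation of the system}
Write $U=s+w=sW$ with $W=1+\theta$, and $\psi_i=W\phi_i$. Let $D\phi=\phi'-c\phi/s=s(\phi/s)'$. Then
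\[
U\omega_i-U''\psi_i=s\big[W^2G^{-1}\phi_i+2W\theta'D\phi_i\big].
\]
When the first line of \eqref{WM} holds, we also have
\begin{equation}\label{Rform}
R=-4s\phi_2-(q+\lambda)\phi_1 .
\end{equation}
Put $\phi_1=s+\eta_1$ and $\phi_2=s^2+\eta_2$, with $\eta_1\in\sO$ and $\eta_2\in\sE$. Note that $G^{-1}s=-4s$, $G^{-1}s^2=q$, $Ds=0$ and $Ds^2=sc$. The system \eqref{WM} becomes
\begin{equation}\label{sys}
\begin{gathered}
G^{-1}\eta_1=8w+F_1,\qquad G^{-1}\eta_2=\lambda-2Pw+F_2,\qquad \eta_2(0)=0,\\
Q\big(8\ell^4w''-4s\eta_2-q\eta_1\big)=QF_3,
\end{gathered}
\end{equation}
with $F=\mathcal N(z)$, where $z=(w,\eta_1,\eta_2,\lambda)$ and
\begin{align*}
\mathcal N_1&=4\theta w-(2\theta+\theta^2)G^{-1}\eta_1-2(1+\theta)(s\theta')(\eta_1/s)',\\
\mathcal N_2&=-q\theta^2-2c\theta(s\theta')-(2\theta+\theta^2)G^{-1}\eta_2-2(1+\theta)(s\theta')(\eta_2/s)',\\
\mathcal N_3&=\lambda\eta_1 .
\end{align*}
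Here $F_1,F_3\in\sO$ and $F_2\in\sE$. On the space of $z$ with $\eta_2(0)=0$, and on the space of data, we use the norms
\begin{align*}
\|z\|_Z&=\sum_{i=0}^2\ell^i\|w\|_{Y^i}+\|\eta_1\|_{Y^2}+\|\eta_2\|_{Y^1}+\ell\|\eta_2\|_{Y^2}+|\lambda|,\\
\|F\|_*&=\|F_1\|_{Y^0}+\|sF_2\|_{Y^0}+\ell\|F_2\|_{Y^0}+\|F_3\|_{Y^2}.
\end{align*}

\begin{lemma}\label{L6}
(i) Given $F$, $w_{N-2}=\alpha$ and $w_1=\alpha'$, the linear system \eqref{sys} has a unique solution, and
\[
\|z\|_Z\lesssim\ell^{-2\delta}\big(\|F\|_*+|\alpha|+|\alpha'|\big).
\]

(ii) If $\|z\|_Z\le\ell$, then $\|\mathcal N(z)\|_*\lesssim\ell^{-1}\|z\|_Z^2$ and $\|\mathcal N'(z)\dot z\|_*\lesssim\ell^{-1}\|z\|_Z\|\dot z\|_Z$.
\end{lemma}

\begin{proof}
(i) The first line of \eqref{sys} is equivalent to
\begin{equation}\label{etas}
\eta_1=G(8w+F_1),\qquad \eta_2=G(F_2-2Pw)-\lambda/3,\qquad \lambda=3\,G(F_2-2Pw)(0).
\end{equation}
Since $Qs=0$, the last equation of \eqref{sys} then becomes $Q\mathcal Aw=Qf$ with
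\[
8f=G^{-1}\big(F_3+4sGF_2+qGF_1\big).
\]
We have $G^{-1}(sGF_2)=sF_2+2cGF_2'-sGF_2$, and $\|F_2\|_{Y^{-1}}\lesssim\|sF_2\|_{Y^0}$ by \eqref{div}. Hence $\|f\|_{Y^0}\lesssim\|F\|_*$, and \eqref{linY} bounds $w$. The bounds on $\eta_1,\eta_2,\lambda$ follow from \eqref{etas} and $\|Pw\|_{Y^{i-1}}\lesssim\|w\|_{Y^i}$ for $i=0,1$.

(ii) Note that $s\theta'=w'-c\theta$, and that $\eta_1,\eta_2$ vanish at $0$ and $\pi$. By \eqref{div}, the functions
\[
w,\qquad G^{-1}\eta_1,\qquad (\eta_1/s)',\qquad D\eta_2
\]
are $O(\|z\|_Z)$ in $Y^0$, while
\[
\theta,\qquad s\theta',\qquad G^{-1}\eta_2,\qquad (\eta_2/s)'
\]
are $O(\ell^{-1}\|z\|_Z)$ in $Y^0$. Each monomial in $\mathcal N_1$ and in
\[
s\mathcal N_2=-q\theta w-2cw(s\theta')-(2+\theta)wG^{-1}\eta_2-2(1+\theta)(s\theta')D\eta_2
\]
contains one factor from the first list and one or two from the second. Each monomial in $\mathcal N_2$ contains two or three factors from the second list. Both estimates now follow from the algebra property, the term $\mathcal N_3$ being immediate.
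\end{proof}

\subsection{Proof of Proposition \ref{P1}}
Take $d=10$ and $\beta=\ell^{5/4}$. We solve \eqref{sys} with $F=\mathcal N(z)$, $w_{N-2}=\beta$ and $w_1=0$.

By Lemma \ref{L6}(i), the solution with $F=0$ has norm $O(\beta\ell^{-2\delta})=O(\ell^{6/5})$, and its first component is $\beta w^\sharp$. On a ball of radius $C\ell^{6/5}$, the associated fixed point map has Lipschitz constant $O(\ell^{-2\delta-1+6/5})=O(\ell^{3/20})$. We obtain a solution with
\begin{equation}\label{fix}
\|z\|_Z\lesssim\ell^{6/5},\qquad \|w-\beta w^\sharp\|_{H^r}+\ell^2\|w-\beta w^\sharp\|_{H^{r+2}}\lesssim\ell^{27/20}=\beta\ell^{1/10}.
\end{equation}

Since $\theta=sw+c\,(cw)/s$, \eqref{div} gives $\|\theta\|_{H^{r+1}}\lesssim\|w\|_{X^{r+1}}\lesssim\ell^{1/5}$. Also $w,\phi_1,\phi_2$ are $\lesssim_\ell1$ in $H^{12}$, and $\psi_i/U=\phi_i/s$. With \eqref{div} and the formula for $V$, this proves (i).

By \eqref{jet},
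\[
\beta\|w^\sharp\|_{H^2}\gtrsim\ell^{5/4-\frac32(1-\delta)}=\ell^{-17/80}.
\]
Interpolation in \eqref{fix} gives $\|w-\beta w^\sharp\|_{H^2}\lesssim\ell^{27/20-(2-r)}=\ell^{-1/8}$. Hence $\|U''\|\gtrsim\ell^{-17/80}\ge\ell^{-1/5}$.

Finally, \eqref{fix} gives $\sum_{\kappa\le n<2\kappa}|w_n-\beta w_n^\sharp|^2\lesssim\ell^{1/5}\beta^2\kappa^{-1}$. Together with \eqref{jet}, this proves (ii). \qed

\subsection{Proof of Proposition \ref{P2}}
Let $v\in\sO\cap H^5$, let $\dot\psi_i$ solve \eqref{linwave}, and put $\dot\phi_i=(\dot\psi_i-v\phi_i/s)/W$. Then $\dot\phi_2(0)=0$.

For arbitrary $U$ and $\psi_i$ one has
\[
UR=(U\omega_1-U''\psi_1)\psi_2-(U\omega_2-U''\psi_2)\psi_1 .
\]
Differentiating this identity gives the linearization of \eqref{Rform},
\[
\dot R[v]=-4s\dot\phi_2-(q+\lambda)\dot\phi_1-\Lambda[v]\phi_1 .
\]
In view of \eqref{linwaveb}, it follows that
\begin{equation}\label{Rb}
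\|\dot R[v]\|_{H^t}\lesssim_\ell\|v\|_{H^t},\qquad t\in\{1,3,5\}.
\end{equation}

The vector $\dot z=(v,\dot\phi_1,\dot\phi_2,\Lambda[v])$ solves \eqref{sys} with $F=\mathcal N'(z)\dot z+(0,0,Q\mathcal Lv)$. Apply Lemma \ref{L6} with $d=0$. In this norm $\dot z$ is finite, and $z$ still satisfies $\|z\|_Z\lesssim\ell^{6/5}$. The term $\mathcal N'(z)\dot z$ is therefore absorbed. Since $H^4\subset Y^2$, we obtain
\begin{equation}\label{smooth}
\|v\|_{H^1}\lesssim_\ell\|Q\mathcal Lv\|_{H^4}+|v_1|+|v_{N-2}|,
\end{equation}
whenever the right hand side is finite.

It remains to weaken the norm on the right. Define
\[
\mathcal Bv=(8\ell^4)^{-1}\p_y^{-2}Q\dot R[v],\qquad e=(8\ell^4)^{-1}\p_y^{-2}Q\mathcal Lv,\qquad v^*=(I-\mathcal B+\mathcal B^2)e .
\]
By \eqref{Rb}, $\mathcal B$ maps $H^t$ to $H^{t+2}$ for $t\in\{1,3,5\}$, with norm $\lesssim_\ell1$. Thus $v^*\in H^5$, and
\[
\|v^*\|_{H^1}+\|\mathcal B^2e\|_{H^5}\lesssim_\ell\|Q\mathcal Lv\|_{H^{-1}} .
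\]
Since $Qv^*=v^*$, we have $Q\mathcal Lv^*=8\ell^4\p_y^2(I+\mathcal B)v^*=Q\mathcal Lv+Q\dot R[\mathcal B^2e]$. Hence $\|Q\mathcal L(v-v^*)\|_{H^4}\lesssim_\ell\|Q\mathcal Lv\|_{H^{-1}}$. Applying \eqref{smooth} to $v-v^*$ completes the proof. \qed

\end{document}
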